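# The Four-Rate Capacity Region of the Two-Way Interference Channel

Claude

*Autonomous unpublished manuscript*

## Abstract

In a two-way interference channel (IC), each direction carries two messages of its own and can also carry feedback for the opposite direction. Suh, Cho and Tse characterized the pair of forward and backward sum rates for the linear deterministic model with symmetric gains. We determine the region of all four rates for arbitrary values of the eight gains. We also show that the same polytope is within an absolute constant of the capacity region of the Gaussian two-way IC, for all complex gains. The four-rate region has features that the sum rates do not show. Interaction can give an unbounded gain even when both directions are the same symmetric channel, and asymmetric channels require two outer bounds of a new type.

## I. Introduction

The study of two-way channels began with Shannon [1]. For one pair of users with orthogonal directions, interaction is of no use. For two interfering pairs it can be valuable, because feedback can enlarge the capacity region of an IC by an unbounded amount [3]. In a two-way IC, however, the feedback must cross a second IC that has its own traffic.

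Vahid, Suh and Avestimehr [4] treated feedback over dedicated rate-limited links. They found the capacity region of the linear deterministic model [7] and approximated the symmetric Gaussian sum capacity. Suh, Wang and Tse [5] sent the feedback over a backward IC and exhibited a net gain. Cheng and Devroye [6] obtained constant gaps for the symmetric Gaussian sum rate in some regimes, and in the remaining regimes when only two users may adapt.

The closest work is that of Suh, Cho and Tse [2]. They determined the sum-rate pairs of the deterministic model when each IC is symmetric, and introduced retrospective decoding to achieve them. Shin and Suh [8] later used a nested form of that technique for function computation. The Gaussian channel is left open in [2], and the four-rate region is mentioned there only in a footnote.

This paper removes the restrictions to sum rates, to symmetric gains and to the deterministic model. We know of no earlier constant-gap result that covers all gains under full interaction, even for symmetric sum rates.

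Our scheme turns each IC into a bounded number of small finite-field channels. This step combines message splitting [10], decoding of lattice sums [4], [11] and interference neutralization [12]. The small channels are then combined by short rules that may call each other in a cycle. Such cycles are resolved by the cancellation principle for resource inequalities of Devetak, Harrow and Winter [9]. Retrospective decoding is the special case in which the calls form a single loop.

The converse assigns to each cross link the rate at which it carries new information. It rests on the conditional independence of the two pairs given the cross signals, an idea related to dependence balance [14]. It includes a short proof of a four-rate version of the main outer bound of [2].

## II. Model

There are four users, $1,2,\tilde1,\tilde2$. Users $k$ and $\tilde k$ are partners. A *frame* $(a,b,c,d)$ is one of
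$$(1,\tilde1,2,\tilde2),\quad(\tilde1,1,\tilde2,2),\quad(2,\tilde2,1,\tilde1),\quad(\tilde2,2,\tilde1,1).$$
Thus $a$ and $c$ transmit over one IC to their partners $b$ and $d$, who transmit back over the other IC. "Frame $a$" is the frame that starts with $a$. Every definition and statement applies to all four frames.

User $a$ sends $b$ a uniform message $W_a$ of rate $R_a$, and the four messages are independent. Its input at time $i$ is a function $X_{ai}$ of $(W_a,Y_a^{i-1})$. After $N$ channel uses, $b$ decodes $W_a$ from $(W_b,Y_b^N)$. The capacity region is the closure of the set of rate quadruples achievable with vanishing error probability.

The direct link $a\to b$, called *link $a$*, has exponent $n_a$. The cross link $a\to d$ has exponent $m_a$. The eight exponents are arbitrary nonnegative integers.

In the **deterministic model**, inputs lie in $\mathbb F_2^{\bar n}$, where $\bar n$ is the largest exponent. With $\mathbf S$ the down-shift matrix,
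$$Y_b=\mathbf S^{\bar n-n_a}X_a+\mathbf S^{\bar n-m_c}X_c .$$

In the **Gaussian model**,
$$Y_b=h_{ba}X_a+h_{bc}X_c+Z_b ,$$
with arbitrary complex gains, independent $\mathcal{CN}(0,1)$ noises and unit average power. Here $n_a=\lfloor\log|h_{ba}|^2\rfloor^+$ and $m_a=\lfloor\log|h_{da}|^2\rfloor^+$. Logarithms are binary.

## III. Main Results

Put
$$p_a=(n_a-m_a)^+,\qquad q_a=(n_a-m_c)^+,\qquad e_a=(n_a-m_a-m_c)^+ .$$
Given one auxiliary number $\gamma_a$ per user, write $\bar\gamma_a=m_a-\gamma_a$ and
$$\begin{aligned}
u_a&=p_a+\gamma_a-R_a, & v_a&=q_a+\bar\gamma_c-R_a,\\
s_a&=R_a-e_a-\gamma_a-\bar\gamma_c, & t_a&=R_a-n_a .
\end{aligned}$$
Let $\mathcal R$ be the set of nonnegative rate quadruples for which some $\gamma$ satisfies, in all four frames,
$$0\le\gamma_a\le m_a,\tag{1}$$
$$u_a\ge0,\qquad v_a\ge0,\tag{2}$$
$$t_a+t_d\le0,\tag{3}$$
$$s_a+s_b\le0,\tag{4}$$
$$R_c\le\max(n_c,\,m_a-q_a)+v_a+v_b,\tag{5}$$
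$$R_c\le\max(n_c,\,m_c-p_a)+u_a+u_b.\tag{6}$$

**Theorem 1 (Deterministic model).** For all exponents, the capacity region is $\mathcal R$.

**Theorem 2 (Gaussian model).** There is an absolute constant $\kappa_0$ with the following property. For all gains, if $R$ belongs to either the capacity region or $\mathcal R$, then the quadruple with entries $(R_a-\kappa_0)^+$ belongs to the other.

*Proof.* Achievability is outlined in Section IV and proved in the appendices. The converse is in Section V. Both parts use Hoffman's bound [17]: for each matrix $A$ there is a constant $C_A$ such that, whenever $\{x:Ax\le b\}$ is nonempty, every $x_0$ is within distance $C_A\|(Ax_0-b)^+\|_\infty$ of it. ∎

The number $\gamma_a$ is the rate of new information on the cross link leaving $a$. A positive $s_a$ is a *feedback deficit*, and (4) says that the reverse link must cover it. A positive $t_a$ is a *relay deficit*: that much of $W_a$ must travel along $a\to d\to c\to b$, and (3) says that link $d$ must have room for it.

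For many channels the auxiliary numbers are easy to eliminate.

**Corollary 1.** Suppose no frame has $n_c<\min(m_a,m_c)$ and $n_a>\max(m_a,m_c)$. This holds in particular when each IC is symmetric. Define
$$\begin{aligned}
f_a&=m_a-(R_a-p_a)^+-(R_c-q_c)^+,\\
\sigma_a&=R_a-e_a-(R_a-p_a)^+-(R_a-q_a)^+ .
\end{aligned}$$
Then $\mathcal R$ consists of the nonnegative quadruples that satisfy (3), all $f_a\ge0$, and
$$(\sigma_1+\sigma_{\tilde1})^++(\sigma_2+\sigma_{\tilde2})^+\le f_1+f_2+f_{\tilde1}+f_{\tilde2}.$$

*Proof.* The achievability proof uses (5) and (6) only when $s_a>0$ and $t_c>0$, which forces the excluded configuration. So (1)–(4) describe $\mathcal R$. By (1) and (2), $\gamma_a$ ranges over an interval of length $f_a$ with left end $(R_a-p_a)^+$. This slack can be divided freely between lowering $s_a$ from $\sigma_a$ and lowering $s_c$ from $\sigma_c$. Condition (4) therefore becomes the stated inequality. ∎

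**Corollary 2.** Let the forward IC be symmetric with exponents $(n,m)$, and the backward IC symmetric with exponents $(\tilde n,\tilde m)$. The sum-rate pairs $(R,\tilde R)$ in $\mathcal R$ are given by
$$\begin{gathered}
R\le\max(2n-m,m),\qquad \tilde R\le\max(2\tilde n-\tilde m,\tilde m),\qquad R+\tilde R\le2(n+\tilde n),\\
R+\tilde R\le2\max(n-m,m)+2\max(\tilde n-\tilde m,\tilde m).
\end{gathered}$$
This is Theorem 1 of [2]. By Theorem 2, it also holds for the Gaussian channel within a constant gap.

*Proof.* Averaging over the exchange of the two pairs makes the rates and the $\gamma$'s equal within each direction. The choice $\gamma_a=m_a/2$ is then best in (2), and (2)–(4) become the four inequalities. ∎

**Remark 1 (The bounds (5) and (6) are needed).** In the order $(a,b,c,d)$, take $n=(2,1,0,0)$, $m=(1,2,1,1)$ and $R=(1,0,1,1)$. Conditions (1)–(4) hold with $\gamma=(0,1,1,1)$. But (2) forces $\gamma_c=\gamma_d=1$, so $v_a=v_b=0$ and (5) fails. With $m=(1,1,1,2)$ and $\gamma=(0,0,1,1)$, the same rates violate (6) instead. □

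## IV. Achievability Proof of Theorems 1 and 2

Two deterministic examples show the main ideas. The general proof is in Appendix A.

### A. Example 1: $(n,m)=(\tilde n,\tilde m)=(3,2)$

Here interaction does not improve the sum rates [2]. Without interaction, $R_a+2R_c\le6$, as Theorem 1 shows when the backward links are removed. With interaction we achieve
$$(R_a,R_b,R_c,R_d)=(1,3,3,1).$$

Users $a$ and $d$ leave their middle levels silent. Users $b$ and $c$ then deliver two bits each on their top and bottom levels.

Let $A_i,B_i,C_i,D_i$ be one more fresh bit per user at time $i$. Put $\zeta_i=B_i+A_{i-1}$ and $\theta_i=C_i+D_{i-1}$, with bits of nonpositive index equal to zero. Suppose that after time $i-1$, user $a$ holds $\zeta_{i-1}$ and user $c$ holds $D_{i-1}+\zeta_{i-1}$. At time $i$:

- $a$ sends $\zeta_{i-1}$ on its top level and $A_i+\zeta_{i-1}$ on its bottom level;
- $c$ sends $C_i+(D_{i-1}+\zeta_{i-1})$ on its middle level.

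Then $d$ receives $\theta_i$, and $b$ receives $\zeta_{i-1}$ and $A_i+\theta_i$. Users $d$ and $b$ act as the mirror images of $a$ and $c$. So $a$ receives $\zeta_i$, and $c$ receives $\theta_{i-1}$ and $D_i+\zeta_i$. This closes the induction. Each user removes its own bits and obtains those of its partner.

**Remark 2 (One symbol, two tasks).** The top-level symbol $\zeta_{i-1}$ does two things. It completes the feedback loop for $A_{i-2}$, and it neutralizes the interference in the feedback that $c$ sends to $d$. Neither task can wait for the other. The services $\mathsf H$ and $\mathsf G$ of Appendix A describe such double tasks. □

### B. Example 2: $(n,m)=(2,1)$, $(\tilde n,\tilde m)=(0,1)$

This is the channel on which [2] achieves the sum rates $(3,1)$. Every user has a deficit. User $1$ needs feedback from $\tilde1$, who needs user $2$ as a relay. User $2$ can relay only after it receives feedback from $\tilde2$, who needs user $1$ as a relay.

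Treat each need as a subroutine call, and nest the calls $L$ deep. Serve the innermost call by plain routing, at a cost that does not depend on $L$. The calls finish in the reverse of the order in which they began, which is the decoding order of [2]. The overhead vanishes as $L\to\infty$.

### C. Proof Outline

1. Given $(R,\gamma)$, we lay out *slots* at each receiver. In each slot the receiver decodes a finite-field sum (Lemma 1).
2. We realize the slots on either channel model with a constant loss of rate (Lemma 2).
3. We show that rules which turn slots into messages may depend on each other cyclically (Lemma 3).
4. We list the rules and use (3)–(6) to check that supply meets demand.

## V. Converse Proof of Theorems 1 and 2

### A. Reduction to a Deterministic Channel

In the deterministic model, let $U_a$ and $V_a$ be the contributions of $a$ to $Y_b$ and $Y_d$. Let $X_a^{(k)}$ be the top $k$ levels of $X_a$. As in [13], $Y_b$ is a function of $(U_a,V_c)$, and $V_c$ is a function of $(U_a,Y_b)$.

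We replace the Gaussian channel by a stronger channel with the same structure. The construction combines rounding [7], [15] with rejection sampling [16].

Let $[\cdot]$ denote rounding to the nearest Gaussian integer. On each link write $hX=[hX]+f$, so that $|f|^2\le1/2$. The density of $\mathcal{CN}(f,1/2)$ is at most $2\exp(1)$ times that of $\mathcal{CN}(0,1)$. Give all users fresh common randomness for each link and time, consisting of a sequence of $\mathcal{CN}(0,1)$ samples and acceptance thresholds. Rejection sampling then selects a sample with law $\mathcal{CN}(f,1/2)$. Its index $\iota$ is geometric and has entropy below 4 bits. Set
$$\begin{gathered}
U_a=([h_{ba}X_a],\iota_{ba}),\qquad V_c=([h_{bc}X_c],\iota_{bc}),\\
Y_b=([h_{ba}X_a]+[h_{bc}X_c],\iota_{ba},\iota_{bc}).
\end{gathered}$$
Adding the two selected samples to the first entry of $Y_b$ reproduces the Gaussian output law exactly. So every Gaussian code works on the new channel, which is deterministic given the common randomness. All entropies below are conditioned on that randomness. Put $X_a^{(k)}=[2^{k/2}X_a]$.

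The symbol $\lesssim$ hides $o(N)$ in the deterministic model, and also an absolute constant times $N$ in the Gaussian model. Let
$$\ell=\max(n_c,m_c-p_a),\qquad E=X_a^{(q_a)},\qquad E'=(U_c,X_c^{(\ell)}).$$
The following single-letter bounds hold, with each left side summed over time:
$$\begin{aligned}
&H(U_a)\lesssim Nn_a,\qquad H(V_a)\lesssim Nm_a,\qquad H(Y_b)\lesssim N(q_a+m_c),\\
&H(U_a|V_a)\lesssim Np_a,\qquad H(Y_b|V_a)\lesssim N(e_a+m_c),\\
&H(E|Y_b)\lesssim0,\qquad H(Y_d|E)\lesssim N\max(n_c,m_a-q_a),\\
&H(E')\lesssim N\ell,\qquad H(Y_b|V_a,E')\lesssim Np_a .
\end{aligned}\tag{7}$$

In the deterministic model these follow by counting levels. In the Gaussian model, consider a bound with right side $Nk$. The integer variable being described differs from a linear function of the conditioning variables by a term of average power $O(2^k)$. Its conditional entropy is therefore at most $k+O(1)$ on average, by the maximum-entropy bound and Jensen's inequality. For $E'$, describe $X_c^{(\ell)}$ first and then $U_c$. The indices $\iota$ add $O(1)$ per letter.

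### B. Proof of (1)–(3)

A signal without a time index denotes the whole sequence. Let $M=(W_a,W_b)$, $M'=(W_c,W_d)$ and $\Pi_i=(V_{ai},V_{bi},V_{ci},V_{di})$.

Given $\Pi^{i-1}$, the pair $M$ determines the inputs of $a$ and $b$ through time $i$. Likewise $M'$ determines those of $c$ and $d$. The messages consistent with $\Pi^{i-1}$ thus form a product set, so $M$ and $M'$ are independent given $\Pi^{i-1}$. Define
$$N\gamma_a=\frac12\sum_i\Big[H(V_{ai}|\Pi^{i-1})+H(V_{ai}|\Pi^{i-1},V_{bi})\Big].$$
Then (7) gives (1). The chain rule and conditional independence give
$$N(\gamma_a+\gamma_b)=\sum_iH(V_{ai},V_{bi}|\Pi^{i-1})=H(\Pi|M')=I(\Pi;M).\tag{8}$$
Since $(M,Y_a,Y_b)$ and $(M,\Pi)$ determine each other, we also have
$$H(Y_a,Y_b|M)=N(\gamma_c+\gamma_d).\tag{9}$$

The variables $(W_b,M',U_a^{i-1},V_a^{i-1})$ determine $\Pi^{i-1}$, $Y_b^{i-1}$ and $V_{bi}$. By Fano's inequality,
$$\begin{aligned}
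NR_a&\lesssim H(U_a,V_a|W_b,M')\\
&\le\sum_i\big[H(V_{ai}|\Pi^{i-1},V_{bi})+H(U_{ai}|V_{ai})\big]\lesssim N(\gamma_a+p_a).
\end{aligned}$$
Next, $NR_a+H(Y_b|M)\lesssim H(Y_b|W_b)\lesssim N(q_a+m_c)$, and
$$H(Y_b|M)\ge\sum_iH(Y_{bi}|M,\Pi^{i-1})=\sum_iH(V_{ci}|\Pi^{i-1})\ge N\gamma_c .$$
This proves (2).

Finally, $(W_b,W_c,U_a,U_d)$ determines $Y_b$ and $Y_c$. Hence $N(R_a+R_d)\lesssim H(U_a,U_d)\lesssim N(n_a+n_d)$, which is (3).

### C. Proof of (4)

Let $\Gamma_i=(V_{ai},V_{bi})$. Since $V_{bi}$ is a function of $(W_b,Y_b^{i-1})$, and similarly for $a$,
$$\begin{aligned}
NR_a+H(Y_b,\Gamma|M)&\lesssim H(Y_b,\Gamma|W_b)\lesssim\sum_iH(V_{ai}|\Gamma^{i-1},V_{bi})+N(e_a+m_c),\\
NR_b+H(Y_a,\Gamma|M)&\lesssim H(Y_a,\Gamma|W_a)\lesssim\sum_iH(V_{bi}|\Gamma^{i-1})+N(e_b+m_d).
\end{aligned}$$
The two sums on the right add up to $H(\Gamma)$. By submodularity and (9), the two entropies on the left add up to at least $N(\gamma_c+\gamma_d)+H(\Gamma|M)$. Also $I(\Gamma;M)\le N(\gamma_a+\gamma_b)$ by (8). Adding the two lines gives (4).

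### D. Proof of (5) and (6)

By (7) and Fano's inequality,
$$\begin{aligned}
N(q_a+m_c+q_b+m_d)&\gtrsim H(Y_b,E|W_b)+H(Y_a|W_a)\\
&\gtrsim N(R_a+R_b)+H(Y_b,E|M)+H(Y_a|M).
\end{aligned}$$
The sequence $E$ is a function of $(M,Y_a)$. So submodularity and (9) bound the last two terms from below by $N(\gamma_c+\gamma_d)+H(E|M)$. Hence $H(E|M)\lesssim N(v_a+v_b)$. On the other hand,
$$NR_c\lesssim H(Y_d|M)\lesssim H(E|M)+N\max(n_c,m_a-q_a).$$
This proves (5).

For (6), let $\Theta_i=(E'_i,V_{ai},V_{bi},V_{di})$. It determines $Y_{di}$, so $V_{di}$ is a function of $(W_d,\Theta^{i-1})$. Therefore
$$\begin{aligned}
N(R_a+R_c)&\lesssim H(\Theta,Y_b|W_b,W_d)\lesssim\sum_iH(E'_i,V_{ai}|\Theta^{i-1},W_d,V_{bi})+Np_a,\\
N(R_b+R_c)&\lesssim H(\Theta,U_b|W_a,W_d)\lesssim\sum_iH(V_{bi}|\Theta^{i-1},W_d)+N(\ell+p_b).
\end{aligned}$$
The two sums add up to $H(\Theta|W_d)$. Since $\Theta$ is a function of $(M',\Pi)$, (8) gives
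$$H(\Theta|W_d)\le H(W_c)+H(\Theta|M')\lesssim N(R_c+\gamma_a+\gamma_b).$$
Adding the two lines gives (6).

Letting $N\to\infty$ proves the converse of Theorem 1. In the Gaussian model, $(R,\gamma)$ satisfies (1)–(6) up to absolute additive constants. The system has a fixed matrix and is satisfied by $R=\gamma=0$. Hoffman's bound therefore puts $R$ within an absolute constant of $\mathcal R$. Since $\mathcal R$ is closed under lowering rates, the converse of Theorem 2 follows. ∎

## VI. Discussion

### A. Interaction Without Channel Asymmetry

In [2], a net gain requires the two directions to lie in different interference regimes. Example 1 shows that unequal traffic is enough. Multiplying its exponents by a large integer and applying Theorem 2 gives an unbounded gain over non-interactive schemes. This happens on a Gaussian channel whose two directions are identical and symmetric.

### B. The Size of the Gap

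Theorem 2 has no exceptional set of gains. The reason is that two independently chosen symbols are never required to align at both receivers. We have not computed $\kappa_0$, and the proof would give a value far larger than the two bits known for perfect feedback [3].

## VII. Conclusion

One polytope describes the four-rate capacity region of the two-way IC for all gains. The description is exact in the deterministic model and accurate to a constant in the Gaussian model. A small explicit gap and an extension to multiple antennas remain open.

## Appendix A: Achievability for Arbitrary Parameters

Fix a rational point $(R,\gamma)$ that satisfies (1)–(6), with $\gamma$ chosen as in Lemma 4 below. Such rates $R$ are dense in $\mathcal R$. Let $K$ be a common denominator.

In the Gaussian model, measure everything in units of $1/K$ bit. In the deterministic model, interleave $K$ channel uses, which multiplies all exponents by $K$. In both cases all quantities become integers. We achieve the rates up to an absolute constant. In the deterministic model this constant is then divided by $K$, and $K$ can be taken arbitrarily large.

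### A. Slots

A symbol sent at *level* $x\ge0$ over a link of exponent $n$ arrives at *height* $n-x$. It is *invisible* if this height is not positive. A *slot* has a receiver and a height. The receiver decodes the sum of the symbols put into the slot.

Define
$$\begin{gathered}
T_a=q_a-e_a=\min(q_a,m_a),\qquad \rho_a=R_a+\min(-t_a,u_a,v_a,-s_a),\\
\pi_a=\min(p_a,e_a+\bar\gamma_c),\qquad \beta_a=\rho_a-\pi_a,\qquad \lambda_c=q_a+m_c-\rho_a-(T_a-\gamma_a)^+ .
\end{gathered}$$
Thus $\rho_a$ is the least of the four numbers $n_a$, $p_a+\gamma_a$, $q_a+\bar\gamma_c$ and $e_a+\gamma_a+\bar\gamma_c$. Each of them is at least $\pi_a+\min(\gamma_a,T_a)$. Together with these four upper bounds on $\rho_a$, this gives
$$\min(\gamma_a,T_a)\le\beta_a\le\gamma_a,\qquad \gamma_c\le\lambda_c\le m_c .$$
Receiver $b$ gets one slot for each level in the following table.

| Slot | Filled by | Levels |
|---|---|---|
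| public | $a$ | $0\le x<\beta_a$ |
| private | $a$ | $m_a\le x<m_a+\pi_a$ |
| idle | $a$ | $\gamma_a\le x<T_a$ |
| foreign | $c$ | $0\le x<\gamma_c$ |
| return | $c$ | $\gamma_c\le x<\lambda_c$ |

The $\rho_a$ public and private slots are *pipes* from $a$ to $b$. Those in excess of $R_a$ are *spare*. A slot at $b$ is *upper* if its height exceeds $\min(n_a,m_c)$.

**Lemma 1.** Receiver $b$ has $\max(n_a,m_c)$ slots, with exactly one at each upper height. For every $\eta\ge0$, at most $\eta$ slots have height at most $\eta$.

*Proof.* The total follows from the definition of $\lambda_c$. If $n_a>m_c$, the upper slots are the public and idle slots with $x<T_a$, together with the first $e_a$ private slots. If $m_c>n_a$, then $\lambda_c=m_c-\rho_a\ge m_c-n_a$, so $c$ fills each upper height.

The slots of height at most $m_c$ form three runs of consecutive heights: private slots, public slots, and slots filled by $c$. Their top heights are
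$$p_a-e_a\le n_a-q_a\le m_c .$$
Their cumulative lengths are $\pi_a-e_a$, then $\rho_a-q_a$ (if the second run is nonempty), then $m_c$. No cumulative length exceeds the corresponding top.

Given $\eta\le m_c$, take the last run that has a member of height at most $\eta$, and let $\eta'$ be its top. This run has $(\eta'-\eta)^+$ members above $\eta$. The count is therefore at most $\eta'-(\eta'-\eta)^+\le\eta$. ∎

Slots are used in four ways. The first two are basic.

**(L1)** A transmitter may put a symbol into any slot it can reach, provided the symbol is invisible at the other receiver or already known there. Private, idle and return slots are filled this way.

**(L2)** The *public symbol* of $c$ at level $x<\gamma_c$ enters the foreign slot at $b$. If $x<\beta_c$, it also enters the public slot at $d$. If $x\ge\beta_c$, one of the following must hold: it is zero; it is invisible at $d$; or $a$ aligns with it at $d$ a symbol known to $b$, and $d$ already knows the sum.

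The other two concern an idle slot at $r=b$, or an upper return slot at $r=d$. Such a slot is filled by $a$ at some level $x$. Let $r'$ be the other receiver. Call the level *common* if $x<\min(n_a-m_c,\,m_a-n_c)$.

**(L3)** If $x$ is not common, the slot may also carry a symbol known to both $a$ and $c$. If that symbol is visible at $r'$, then $c$ cancels it there.

**(L4)** The slot may be given up in favor of a *host*. A host is a slot at $r'$ that carries no public symbol of $a$ and that $a$ reaches at a level at most $x$. The symbol that $a$ puts into the host is then arbitrary, and $r$ decodes it. Different slots must have different hosts.

At a common level, the idle slot at $b$ and the return slot at $d$ can host each other. So a common level can serve as a broadcast from $a$ to both $b$ and $d$.

Slots linked through (L2) or (L4) form a *unit*, and any other slot is a unit by itself. A *family* is a run of consecutive units that are all treated alike.

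**Lemma 2.** Suppose the slots are used according to (L1)–(L4) and form at most $J$ families. There is a constant $\kappa$, depending only on $J$, such that each family of size $w$ bits can be operated at rate $(w-\kappa)^+$. All families use the same finite field, and the error probability vanishes with the block length.

*Proof.* See Appendix B. ∎

### B. Services

A *service* takes symbols held by certain users and delivers symbols to others.

| Service | Held beforehand | Delivered |
|---|---|---|
| $\mathsf P_a$ | $a$: $\alpha$ | $b$: $\alpha$ |
| $\mathsf D_c$ | $c$: $\chi$; $\ a,b$: $\zeta$ | $b,d$: $\chi+\zeta$ |
| $\mathsf Q_a$ | $a,d$: $\zeta$ | $b$: $\zeta+\omega$; $\ c,d$: $\omega$, for some $\omega$ |
| $\mathsf Q_a^+$ | $a$: $\zeta$ | as for $\mathsf Q_a$, and $d$: $\zeta$ |
| $\mathsf C_a$ | $a,c$: $\theta$; $\ a,d$: $\phi$ | $b$: $\theta+\phi$ |
| $\mathsf F_a$ | $a,b$: $\zeta$; $\ a,d$: $\phi$; $\ d$: $\delta$; $\ c$: $\delta+\zeta+\phi$ | $c$: $\delta$ |
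| $\mathsf H_a$ | $a$: $\zeta$; $\ d$: $\delta$; $\ c$: $\delta+\zeta$ | $b,c$: $\zeta$ |
| $\mathsf B_a$ | $a,c$: $\theta$; $\ a,b$: $\phi$ | $d$: $\theta+\phi$ |
| $\mathsf A_a$ | $a,d$: $\zeta$; $\ a,b$: $\phi$ | $c$: $\zeta+\phi$ |
| $\mathsf G_a$ | as for $\mathsf H_a$ | $c,d$: $\zeta$ |

To read a service with index $d$, exchange $a\leftrightarrow d$ and $b\leftrightarrow c$ in the row with index $a$. For index $b$, exchange $a\leftrightarrow b$ and $c\leftrightarrow d$. A *rule* provides some services by making finitely many successive calls to units and to other services.

**Lemma 3.** Run finitely many rules at nonnegative rates. Suppose that no family is used beyond its rate and that every service is produced at least as fast as it is consumed. Suppose also that every consumed service can be provided on its own at some positive rate. Then the net production rates of the services $\mathsf P_a$ are achievable.

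*Proof.* See Appendix C. ∎

### C. Deficits

Put $O_a=(m_c-p_a)^+$. The definitions give
$$s_a+v_a=T_a-\gamma_a,\qquad s_a+u_a=\gamma_c-O_a .\tag{10}$$

**Suppose $s_a>0$.** By (2) and (10), we have $\gamma_a<T_a$ and $O_a<m_c$. Hence $n_a>\max(m_a,m_c)$, $t_a<0$ and $\rho_a=R_a-s_a$. By (10) we can choose:

- $s_a$ idle slots at $b$, called *converted*;
- $s_a$ foreign slots at $b$ whose levels at $c$ are at least $O_a$, called *masked*.

A masked slot has height at most $p_a$. Anything that $a$ adds to it is therefore invisible at $d$.

**Suppose $t_c>0$.** Then (2) gives $p_c=q_c=0$ and $\gamma_c,\bar\gamma_a\ge R_c$. Hence $n_c<\min(m_a,m_c)$, $\rho_c=\beta_c=n_c$ and $\lambda_a=m_a-n_c$. We can choose:

- $t_c$ return slots at $d$, also called *converted*;
- $t_c$ foreign slots at $b$ whose levels at $c$ are at least $n_c$, called *detoured*.

The public symbol in a detoured slot is invisible at $d$.

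Note that no user has both kinds of deficit. Call frame $a$ *mixed* if both $s_a>0$ and $t_c>0$. If the frame is not mixed, take the converted slots at levels $\gamma_a,\gamma_a+1,\dots$ and put $o_a=0$.

**Lemma 4.** One can choose $\gamma$ so that, in a mixed frame, there is an integer $o_a$ with the following properties. The two sets of converted slots can be chosen to share exactly $o_a$ levels. The masked and detoured sets can be chosen to share exactly $o_a$ slots. Link $b$ has at least $o_a$ spare pipes.

*Proof.* See Appendix D. ∎

Each shared level is common. We combine it with one shared slot and one spare pipe of link $b$.

**(S)** *Shared slot + shared level + $\mathsf P_b$ gives $\mathsf P_a+\mathsf D_c$, or $\mathsf P_a+\mathsf P_c+\mathsf Q_a$.* User $c$ sends $\chi$ in the shared slot, and $a$ adds $\alpha+\zeta$. User $b$ returns the sum over $\mathsf P_b$. Then $a$ broadcasts $\chi+\zeta$, from which $b$ recovers $\alpha$. If $b$ knows $\zeta$, this provides $\mathsf D_c$. If $d$ knows $\zeta$, it provides $\mathsf P_c$ and $\mathsf Q_a$ with $\omega=\chi$.

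From now on, "converted", "masked" and "detoured" refer only to unshared slots. Their numbers are
$$s_a^*=s_a^+-o_a,\qquad t_c^*=t_c^+-o_a .$$

### D. Feedback Rules

If $s_d>0$, link $c$ must provide feedback. Its *feedback items* are its remaining spare pipes, the remaining return slots at $d$, and its public symbols at levels $T_c\le x<\gamma_c$.

We call the last kind *$\mathsf D$-items*. Such a symbol has height at most $m_a$ at $d$, so $a$ can align with it a symbol $\zeta$ known to $b$. If $x<\beta_c$, this provides $\mathsf D_c$. If $x\ge\beta_c$, it provides a *restricted* $\mathsf D_c$, in which $d$ must know the sum in advance. For detoured and shared slots, an unrestricted $\mathsf D_c$ comes from (R1) below or from (S).

An unrestricted $\mathsf D_c$ that is not needed for feedback is used as a pipe. All unused symbols are zero.

The definition of $\lambda_a$ gives
$$\rho_c+(\lambda_a-\gamma_a)+(\gamma_c-T_c)^+=R_c-s_c .$$
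Data pipes and the return slots chosen for $t_c$ remove $R_c$ from this count. Rule (S) in frame $d$ removes $o_d$ more. By (4), the number of feedback items is
$$-s_c-o_d\ge s_d^*.\tag{11}$$

In the rules below, $w=\delta+\zeta+\phi$ is the symbol that $c$ holds in $\mathsf F_a$.

**(F1)** *Pipe or return slot $+\ \mathsf C_d$ gives $\mathsf F_a$.* Over a pipe, $c$ sends $w$ and $d$ subtracts $\delta+\phi$. In a return slot, $a$ sends $\zeta$. In both cases $b$ and $d$ share $\theta=\zeta$. Then $\mathsf C_d$ gives $c$ the value $\theta+\phi$, and hence $\delta$.

If $c$ also adds a symbol $\psi$ known to $b$, the same steps work with $\theta=\zeta+\psi$. The rule then yields $\mathsf Q_c$ as well, with $\omega=\zeta$. If the slot is a host for $c$, then $b$ decodes $\psi$ and the rule yields $\mathsf Q_c^+$.

**(F2)** *$\mathsf D_c+\mathsf C_d$ gives $\mathsf F_a+\mathsf P_c$.* User $c$ inputs $\chi+w$, and $a$ inputs $-\zeta$. Then $b$ and $d$ share $\theta=\chi+\delta+\phi$, so $d$ finds $\chi$. The service $\mathsf C_d$ gives $c$ the value $\theta-\phi$, and hence $\delta$. For a restricted item, take $\chi=0$ and omit $\mathsf P_c$.

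**(F3)** *Masked $\mathsf D$-item $+\ \mathsf H_d$ gives $\mathsf F_a+\mathsf P_c+\mathsf P_a$, with $\phi=0$.* Send as in (F2), and let $a$ add $\alpha-\zeta$ in the masked slot. Then $d$ has $\theta=\chi+\delta$, and $b$ has $\alpha+\theta$. The service $\mathsf H_d$ delivers $\theta$ to $b$ and $c$. Restricted items are handled as in (F2).

**(F4)** *Any other masked slot $+\ \mathsf F_d$ gives $\mathsf P_a+\mathsf Q_a$.* Its public symbol $\chi$ is a pipe symbol or zero, so both $c$ and $d$ know it. User $a$ adds $\alpha+\phi$, where $\phi$ is the input of $\mathsf Q_a$. The service $\mathsf F_d$ gives $b$ the value $\alpha$, and hence also $\phi+\chi$.

**(F5)** *A converted idle slot gives $\mathsf C_a$,* by (L1) and (L3) or by broadcast. *Given a host, it instead turns one $\mathsf F_a$ into $\mathsf H_a$.* There are two cases.

- The host is an item used in (F1)–(F3). Then $b$ decodes $\zeta$ by (L4), and that rule provides $\mathsf H_a$ directly.
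- The host is a private pipe. Then $a$ sends $\zeta$ and $c$ sends $\chi-w$. User $b$ gets $\zeta$, and $d$ gets $\chi-\delta$, so the pipe is preserved. One call to $\mathsf F_a$ completes $\mathsf H_a$.

**(F6)** *$\mathsf H_a$ gives $\mathsf C_a+\mathsf F_a$, with $\phi=0$.* Apply $\mathsf H_a$ to $\theta+\zeta$.

### E. Relay Rules

If $t_d>0$, link $a$ must act as a relay. Its *relay items* are the slots at $b$ of height at most $n_a$. We exclude data pipes, the idle slots chosen for $s_a$, and pipes spent by (S) in frame $b$. By Lemma 1 and (3), the number of relay items is
$$-t_a-o_b\ge t_d^*.\tag{12}$$

User $a$ can add to any of these slots a symbol known to $d$. Since $t_d>0$ excludes $s_d>0$, link $c$ provides no feedback. So every relay item that is not detoured gives $\mathsf Q_a$, in one of two ways. Either its other content is zero or a pipe symbol of $c$, or it is covered by (S), by (F4), or by (F1) in frame $c$. If the item is a host for $a$, it gives $\mathsf Q_a^+$.

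**(R1)** *A detoured slot not used as a relay item $+\ \mathsf A_b$ gives $\mathsf D_c$.* User $b$ decodes $\chi$, and $\mathsf A_b$ delivers $\chi+\zeta$ to $d$.

**(R2)** *$\mathsf Q_a+\mathsf B_b$ gives $\mathsf A_a$, and $\mathsf Q_a^++\mathsf B_b$ gives $\mathsf G_a$.* After the first call, $b$ and $d$ share $\theta=\zeta+\omega$. The service $\mathsf B_b$ delivers $\theta+\phi$ to $c$, who subtracts $\omega$. For $\mathsf G_a$, take $\phi=0$.

**(R3)** *A detoured slot used as a relay item $+\ \mathsf G_b$ gives $\mathsf A_a+\mathsf P_c$, with $\phi=0$. If the slot is a host, it gives $\mathsf G_a+\mathsf P_c$.* User $b$ gets $\zeta+\chi$, while $c$ knows $\chi$ and $d$ knows $\zeta$. The service $\mathsf G_b$ delivers the sum to both $c$ and $d$.

**(R4)** *A converted return slot gives $\mathsf B_a$,* by (L1) and (L3) or by broadcast. *If its level is at least $n_a$, it can instead turn one $\mathsf A_a$ into $\mathsf G_a$.* Its content is then invisible at $b$. So $a$ can first send $\zeta$ to $d$ and then call $\mathsf A_a$.

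**(R5)** *$\mathsf G_a$ gives $\mathsf B_a+\mathsf A_a$, with $\phi=0$.* Apply $\mathsf G_a$ to $\theta+\zeta$.

### F. Supply and Demand

**Feedback.** Let $g=\min(s_a^*,s_d^*)$. We give hosts to the $g$ converted idle slots of smallest level.

In a mixed frame, the host is the slot at $d$ that $a$ reaches at the same level. It is an unconverted return slot or a public pipe.

In any other frame, Lemma 1 shows that $a$ reaches at least $i$ slots at $d$ at levels $x<i$, for every $i\le m_a$. Only $\gamma_a$ of the slots at $d$ are foreign. Counting from $j=0$, the $j$th highest non-foreign slot that $a$ can reach is therefore reached at a level at most $\gamma_a+j$. It hosts the converted slot at level $\gamma_a+j$.

In both cases, each host is a return slot, a $\mathsf D$-item or a private pipe. By (11), we can select $s_d^*$ feedback items that include all hosts of the first two kinds.

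A common level left without a host is used as a broadcast, which consumes its return slot. This does no harm. In that case $g=s_d^*$, and the $g$ hosts are return slots that already supply all the required items.

Let $\mu\le g$ be the number of selected items that are masked. The totals for frame $a$ are:

| | $\mathsf H$ | $\mathsf F$ | $\mathsf C$ |
|---|---|---|---|
| produced, index $a$ | $g$ | $s_d^*-g$ | $s_a^*-g$ |
| consumed, index $d$ | $\mu$ | $s_a^*-\mu$ | $s_d^*-\mu$ |

Frame $d$ produces $g$, $s_a^*-g$ and $s_d^*-g$ of these services with index $d$. Applying (F6) $g-\mu$ times meets the demand exactly.

The restriction $\phi=0$ arises only if $g>0$. Then neither $a$ nor $d$ has a relay deficit. So links $a$ and $d$ do no relaying, and (F4) is used with $\phi=0$.

**Relaying.** Now let $g=\min(t_c^*,t_d^*)$, and take the $g$ converted return slots of smallest level. Those at levels $x\ge n_a$ use the second part of (R4). The others receive hosts at $b$.

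In a mixed frame, use the slot reached at the same level. It is an unconverted idle slot, or a foreign slot whose level at $c$ is $x-q_a<O_a$, and which is therefore not masked.

In any other frame, repeat the counting argument above with $n_a$ in place of $m_a$. No host is a private slot, because $x<m_a$.

All hosts are thus relay items. By (12), we can select $t_d^*$ relay items that include them. Leftover common levels are harmless, for the same reason as before. Let $\mu\le g$ be the number of selected items that are detoured. The totals for frame $a$ are:

| | $\mathsf G$ | $\mathsf A$ | $\mathsf B$ |
|---|---|---|---|
| produced, index $a$ | $g$ | $t_d^*-g$ | $t_c^*-g$ |
| consumed, index $b$ | $\mu$ | $t_c^*-\mu$ | $t_d^*-\mu$ |

Frame $b$ meets this demand after $g-\mu$ uses of (R5).

The restriction $\phi=0$ again arises only if $g>0$. Then neither $c$ nor $d$ has a feedback deficit. So links $c$ and $d$ provide no feedback, and (R1) is used only to provide pipes.

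**Net rates.** Link $a$ is left with at least $\min(\rho_a,R_a)+s_a^++t_a^+=R_a$ pipes.

Each consumed service can also be provided by routing over links of positive exponent:

- $\mathsf C_a$ and $\mathsf F_d$ occur only if $s_a>0$, and need only the link $a\to b$.
- $\mathsf B_a$, $\mathsf A_b$ and a rule-produced $\mathsf D_c$ occur only if $t_c>0$. By (2) and (3), the path $c\to b\to a\to d$ then exists.
- $\mathsf H_a$ and $\mathsf G_a$ occur only when the corresponding links exist in both directions.
- $\mathsf P_a$, $\mathsf Q_a$, $\mathsf Q_a^+$ and the remaining $\mathsf D_c$ need only links that the slots behind them already use.

Every selection above can be made as a union of a bounded number of runs. So the number $J$ of families is bounded by an absolute constant.

The rate conditions of Lemma 3, restricted to the rules in use, form a linear system in the rule rates and the net rates. Its matrix is one of finitely many. After the losses of Lemma 2, the system is still satisfied by zero, and the rates above violate it by at most $\kappa$. Hoffman's bound gives a solution within an absolute constant of those rates. Lemma 3 completes the proof. ∎

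## Appendix B: Proof of Lemma 2

Split the families at the boundary of the upper slots. Send each family at the level of its highest member. This can only raise heights, and it preserves the conditions of (L1)–(L4).

**Encoding.** Consider the Gaussian model first. Fix a prime $\mathfrak p>2^{\bar n}$. Give a family of size $w$ an independent uniform matrix $\mathbf G$ over $\mathbb F_{\mathfrak p}$, with $2N$ rows and $\lfloor N(w-\kappa)^+/\log\mathfrak p\rfloor$ columns. Encode a block $\xi$ as
$$\Lambda(\xi)=(\mathbf G\xi\bmod\mathfrak p)/\mathfrak p\in[0,1)^{2N},$$
viewed as a vector in $\mathbb C^N$. Then $\Lambda(\xi)+\Lambda(\xi')-\Lambda(\xi+\xi')$ has entries in $\{0,1\}$.

Scale the codewords so that all contributions to a slot arrive with the same complex gain. Every link that is inverted for this purpose has positive exponent, so its power gain is within a factor 2 of the nominal value. A power back-off depending only on $J$ meets the power constraint. A slot of height $\eta$ then has squared gain within constant factors of $2^\eta$.

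In (L3), $c$ cancels the signal exactly at $r'$. This multiplies the gain at $r$ by $1-z$, where
$$|z|^2\le2^{2-\Delta},\qquad \Delta=|n_a+n_c-m_a-m_c| .$$
The levels eligible for (L3) span at most $\Delta$ bits. So a family of positive rate has $\Delta>\kappa\ge4$, and hence $|z|\le1/2$. User $a$ scales the other symbol in that slot by the same factor $1-z$.

**Decoding.** Receiver $b$ makes two passes. The first decodes the upper slots, with floor $\eta_0=\min(n_a,m_c)$. The second decodes the rest, with floor $\eta_0=0$.

Rule (L4) replaces an upper slot by one that is at least as high. So Lemma 1 shows that, in each pass, the sizes $w_j$ and heights $\eta_j$ satisfy
$$\sum_{j:\eta_j\le\eta}w_j\le\eta-\eta_0\qquad(\eta\ge\eta_0).\tag{13}$$

The families decoded in one pass have distinct matrices. Indeed, a slot created by (L4) can share its matrix at the same receiver only with a public symbol of the other transmitter, and that symbol is not upper. Every signal outside these families either has height at most $\eta_0$ or belongs to an aligned sum whose content is known.

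Take two sets of inputs that agree with what the receiver knows, but whose sums differ on a nonempty set $\mathcal J$ of the families being decoded. Their noiseless outputs differ by
$$\sum_{j\in\mathcal J}g_j\Lambda_j(\xi_j)+\sum_ig_i\nu_i+\mathbf z .$$
Here each $\xi_j$ is nonzero, the $\nu_i$ are boundedly many integer vectors with bounded entries, and $\|\mathbf z\|^2=O(N2^{\eta_0})$.

Let $j^*$ be the highest family in $\mathcal J$. Fix the $\xi_j$, the $\nu_i$ and all matrices except that of $j^*$. Then $\Lambda_{j^*}(\xi_{j^*})$ is uniform on a grid of mesh $1/\mathfrak p$ in the unit cube. By comparing volumes, the probability that the first two terms have squared norm at most $CN2^{\eta_0}$ is at most
$$(C'2^{\eta_0-\eta_{j^*}})^N .$$
By (13), there are at most $2^{N(\eta_{j^*}-\eta_0-\kappa)}$ choices of the $\xi_j$. There are at most $(C'')^N$ choices of the $\nu_i$. All these constants depend only on $J$.

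For $\kappa$ large enough, the union bound gives matrices for which any two such outputs are more than $2\sqrt{2N}$ apart, in both passes and at all receivers. The noise has norm below $\sqrt{2N}$ with probability tending to one. Decoding then succeeds for every admissible input.

**The deterministic model.** Use uniform binary linear maps into $N$ input vectors, and replace scalings by shifts. The factor $1-z$ becomes the invertible triangular matrix $\mathbf I+\mathbf S^\Delta$. There are no vectors $\nu_i$. The output difference vanishes above the floor with probability at most $2^{N(\eta_0-\eta_{j^*})}$, and the same union bound applies. ∎

## Appendix C: Proof of Lemma 3

The argument adapts the composition and cancellation lemmas of [9].

Let $x$ be a vector of rates, indexed by units and services. A *batch* of type $x$ and length $N$ uses each unit or service on $N$ times its rate in bits, with all inputs supplied at the start.

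Write $x\succeq y$ if, for every $\epsilon>0$, there is an integer $B$ with the following property. For all large $N$, one batch of type $y$ and length $BN$ can be carried out with at most $(1+\epsilon)B$ successive batches of type $x$ and length $N$. Rounding is absorbed in $\epsilon$, and unused inputs are set to zero.

This relation is transitive. Also, $x\succeq y$ implies $x+z\succeq y+z$, because the batch of type $z$ can be spread over the $B$ rounds.

Consider a rule that makes $k$ successive calls. Cut its input into $B$ pieces, and let piece $i$ make its $j$th call in round $i+j-1$. This takes $B+k-1$ rounds. So the calls of a rule dominate its products in the sense of $\succeq$.

Adding all the rules gives
$$x+z\succeq y+z,$$
where $x$ lists the units, $y$ the net pipes, and $z$ the consumed services. Applying this $L$ times gives $Lx+z\succeq Ly$.

By hypothesis, a batch of type $Lx+z$ and length $N$ takes at most $(L+C)N$ channel uses, with $C$ independent of $L$. The number of batches stays fixed as $N\to\infty$, so the total error probability vanishes. Letting $\epsilon\to0$ and $L\to\infty$ achieves $y$. ∎

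## Appendix D: Proof of Lemma 4

Suppose frame $a$ is mixed. Then $s_b<0$, $t_b<0$ and $t_a<0$, so no other frame is mixed.

Conditions (4)–(6) depend on $\gamma$ only through $\gamma_a+\gamma_b$ and $\gamma_c+\gamma_d$. Keep these two sums fixed, and minimize $s_a$ over the feasible $\gamma$ with $s_a\ge0$. This linear program has a rational solution. If the minimum is zero, no frame is mixed and we are done.

Otherwise, put
$$k=R_c-\max(n_c,O_a),\qquad o_a=\big(k-\min(u_a,v_a)\big)^+ .$$
Since $n_a>\max(m_a,m_c)$, we have $T_a=m_a-O_a$. So (10) gives
$$\begin{aligned}
k-v_a&=s_a+t_c-\big[m_a-\min(n_c,O_a)-\gamma_a\big],\\
k-u_a&=s_a+t_c-\big[\gamma_c-\min(n_c,O_a)\big].
\end{aligned}$$

The two converted sets are chosen from the nested level ranges $[\gamma_a,T_a)$ and $[\gamma_a,m_a-n_c)$. The first bracket is the length of the larger range. The masked and detoured sets are chosen from $[O_a,\gamma_c)$ and $[n_c,\gamma_c)$. The second bracket is the length of the larger of these.

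Each set fits in its own range, so $o_a\le\min(s_a,t_c)$. Also, $s_a+t_c-o_a$ is at most each bracket. Hence both overlaps can be made exactly $o_a$.

Link $b$ has $\min(-t_b,u_b,v_b,-s_b)$ spare pipes. By (3) and (4), both $-t_b$ and $-s_b$ are at least $o_a$. Conditions (5) and (6) give
$$k-v_a\le v_b,\qquad k-u_a\le u_b .$$
It remains to show that $k-u_a\le v_b$ and $k-v_a\le u_b$.

Suppose $k-u_a>v_b$. Then $v_a>u_a$ and $u_b>0$. The first inequality means $\bar\gamma_a>\gamma_c\ge R_c$, so $v_c>0$. Moreover $\gamma_b>0$, since otherwise
$$v_b\ge-s_b\ge s_a\ge k-u_a .$$
We can therefore raise $\gamma_a$ and lower $\gamma_b$ by the same small amount. This keeps (1)–(6) and lowers $s_a$, a contradiction.

Suppose $k-v_a>u_b$. Then $u_a>v_a$ and $v_b>0$. The first inequality means $\gamma_c>\bar\gamma_a\ge R_c$, so $u_c>0$. Moreover $\gamma_d<m_d$, since otherwise
$$u_b\ge-s_b\ge s_a\ge k-v_a .$$
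Lowering $\gamma_c$ and raising $\gamma_d$ by the same small amount gives the same contradiction. ∎

## References

[1] C. E. Shannon, "Two-way communication channels," *Proc. 4th Berkeley Symp. Math. Statist. Probab.*, 1961.

[2] C. Suh, J. Cho and D. Tse, "Two-way interference channel capacity: How to have the cake and eat it too," arXiv:1709.00675, 2017.

[3] C. Suh and D. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory*, 2011.

[4] A. Vahid, C. Suh and A. S. Avestimehr, "Interference channels with rate-limited feedback," *IEEE Trans. Inf. Theory*, 2012.

[5] C. Suh, I-H. Wang and D. Tse, "Two-way interference channels," *Proc. IEEE ISIT*, 2012.

[6] Z. Cheng and N. Devroye, "On constant gaps for the two-way Gaussian interference channel," arXiv:1210.1892, 2012; and "Two-way networks: When adaptation is useless," *IEEE Trans. Inf. Theory*, 2014.

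[7] A. S. Avestimehr, S. N. Diggavi and D. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[8] S. Shin and C. Suh, "Two-way function computation," arXiv:1810.09663, 2018.

[9] I. Devetak, A. W. Harrow and A. Winter, "A resource framework for quantum Shannon theory," *IEEE Trans. Inf. Theory*, 2008.

[10] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, 1981.

[11] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

[12] S. Mohajer, S. N. Diggavi, C. Fragouli and D. Tse, "Approximate capacity of a class of Gaussian interference-relay networks," *IEEE Trans. Inf. Theory*, 2011.

[13] A. El Gamal and M. H. M. Costa, "The capacity region of a class of deterministic interference channels," *IEEE Trans. Inf. Theory*, 1982.

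[14] A. P. Hekstra and F. M. J. Willems, "Dependence balance bounds for single-output two-way channels," *IEEE Trans. Inf. Theory*, 1989.

[15] M. Anand and P. R. Kumar, "A digital interface for Gaussian relay and interference networks: Lifting codes from the discrete superposition model," *IEEE Trans. Inf. Theory*, 2011.

[16] P. Harsha, R. Jain, D. McAllester and J. Radhakrishnan, "The communication complexity of correlation," *IEEE Trans. Inf. Theory*, 2010.

[17] A. J. Hoffman, "On approximate solutions of systems of linear inequalities," *J. Res. Nat. Bur. Standards*, 1952.
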